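# Quantum light from high-harmonic generation at finite collective coupling: A Gaussian state with an optimal error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing closed expressions for the quantum light from high-harmonic generation in correlated solids, such as the Markov-state approximation (MSA), are expansions in the coupling between the field and the whole medium. They lose their justification when the number of lattice sites $L$ grows at fixed density. We derive an expression that holds to all orders in the collective coupling $\Lambda\propto g_0\sqrt L$, keeps all photonic modes coupled, and involves no Markov approximation. It is a mixed Gaussian state, determined by one self-consistent semiclassical trajectory and one linear integral equation. We prove that its trace-norm distance from the exact state is at most $C\Lambda^3/\sqrt L\propto g_0^3L$, where $C$ is independent of $L$, $g_0$, and the number of modes. This scaling is optimal. The squeezing, and the Mandel-Q parameter of bright modes, follow with the same accuracy. The result covers gapped insulators in any dimension and the Fermi-Hubbard chain at any interaction strength and any nonzero temperature.

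## I. Introduction

High-harmonic generation (HHG) converts an intense laser pulse into radiation at multiples of the laser frequency. Its spectrum is well described with classical fields [1], but its squeezing and photon statistics require a quantized field [2–4]. The equations for the photonic state are then too large to solve directly.

Lange and Madsen [5] organized the common simplifications into a hierarchy and tested it on an eight-site Fermi-Hubbard chain. They decouple the modes, keep only transitions involving the initial electronic state, and remove the memory of the field. Following Ref. [4], they arrive at an explicit state, the MSA, which reproduces the spectrum quantitatively and the quantum properties qualitatively.

Later work has gone further. The perturbative Heisenberg dynamics of Ref. [6] includes the response of the emitters to the quantized field. It expands in $Ng_0|\tilde p(\omega)|\ll1$, where $g_0$ is the light-matter coupling, $N$ the number of independent emitters, and $\tilde p$ their individual response. Ilin, Solntsev, and Iorsh [7] obtain the back-action and squeezing for solids from a weak-correlation expansion. Both theories truncate in a parameter that grows with the size of the medium.

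In this work we treat the regime where $g_0^2L$ is of order one, which is the thermodynamic limit at fixed density. We give the full multimode state and prove an optimal bound on its error. The bound remains valid down to zero coupling.

The form of the answer is suggested by large-$N$ theories of cavity materials, which resum the matter response in the random-phase approximation [8,9]. Gaussian fluctuation dynamics has been proved for atoms that interact only through a collective field [10,11], and for lattice systems without such a field [12]. To our knowledge, no error bound was available for a strongly driven medium with both kinds of interaction.

Our proof adapts several known ideas: propagation of fluctuation moments [13], spectral filtering [14], Stein's method [15], the invariance of Gaussian states under beam splitters [16,17], and the chain representation of a set of modes [18].

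Section II defines the problem. Section III constructs the state and gives the main theorem. Section IV lists electronic systems to which it applies, Sec. V discusses its consequences, and Sec. VI concludes. The appendices contain the proof.

## II. Theory

### A. Driven lattice coupled to quantized light

Consider $L$ sites of a $d$-dimensional cubic lattice with open or periodic boundaries. Each site carries a fixed finite number of orbitals or spins, and all electronic operators are even in the fermion fields. The light has one polarization and $k_{\max}$ modes with frequencies $0<\omega_k\le\omega_{\max}$. We use atomic units and the dipole approximation.

After the coherent laser field has been displaced away, the Hamiltonian in the rotating frame of the free field is

$$
H(t)=H_{el}\big(t,\xi(t)/\sqrt L\big),\qquad H_{el}(t,q)=\sum_\alpha f_\alpha(t,q)K_\alpha . \tag{1}
$$

The sum has a fixed number of terms. Each $K_\alpha$ is a Hermitian sum of uniformly bounded finite-range operators. The real functions $f_\alpha$ contain the laser pulse. We assume that $f_\alpha(t,0)$ and each $q$-derivative of $f_\alpha$ are continuous and bounded for $0\le t\le T$ and all $q$.

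The quantized vector potential is $\xi(t)/\sqrt L$, where

$$
\xi(t)=\sum_k\big[u_k^*(t)a_k+u_k(t)a_k^\dagger\big],\qquad u_k(t)=g_0\sqrt{L/\omega_k}\,e^{i\omega_kt}. \tag{2}
$$

The collective coupling $\Lambda$ is defined by

$$
\Lambda^2=\sum_k|u_k|^2=g_0^2L\sum_k\omega_k^{-1}. \tag{3}
$$

We require $\Lambda\le\Lambda_0$, where $\Lambda_0$ is fixed but need not be small.

The initial state is $\psi_0=\phi\otimes|0\rangle$, and $\langle\cdot\rangle_0$ denotes its expectation value. To describe mixed electronic states, each site may include an auxiliary system on which the $K_\alpha$ do not act.

**Gap condition.** The vector $\phi$ is the nondegenerate ground state of some Hamiltonian $H_*$ with exponentially decaying interactions and a gap of at least $\Delta>0$, uniformly in $L$.

The operator $H_*$ need not be the physical Hamiltonian. We write $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$. The constant $C$ may depend on $T$, $\omega_{\max}$, $\Lambda_0$, $d$, $\Delta$, and the bounds on $f_\alpha$, $K_\alpha$, and $H_*$. It never depends on $L$, $g_0$, or $k_{\max}$.

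### B. Observables

Our object is the exact reduced state $\rho$ of all modes at time $T$. It determines the spectrum through $\langle n_k\rangle=\langle a_k^\dagger a_k\rangle$, as well as the Mandel-Q parameter and the degree of squeezing,

$$
Q_k=\frac{\langle a_k^{\dagger2}a_k^2\rangle-\langle n_k\rangle^2}{\langle n_k\rangle},\qquad
\eta_k=-10\log_{10}\min_\theta\mathrm{Var}\big(a_ke^{-i\theta}+a_k^\dagger e^{i\theta}\big). \tag{4}
$$

We compare states in the trace norm $\|\cdot\|_1$, which bounds the error in the outcome probabilities of every measurement.

## III. Gaussian-state approximation

### A. Self-consistent classical field

At fixed $\Lambda$, the emitted vector potential has a classical part $q(t)$ of order one. We include it in the semiclassical propagator $\mathcal U(t)$:

$$
i\partial_t\,\mathcal U=H_{el}(t,q(t))\,\mathcal U,\qquad q(t)=-\int_0^tD(t-s)j(s)\,ds . \tag{5}
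$$

Here $\mathcal U(0)=1$, and

$$
D(t)=2\sum_k|u_k|^2\sin\omega_kt,\qquad J(t)=\mathcal U^\dagger\,\partial_qH_{el}(t,q(t))\,\mathcal U,\qquad j(t)=\frac{\langle J(t)\rangle_0}{L}.
$$

Equation (5) is equivalent to finitely many ordinary differential equations. Since $|j|\lesssim1$, it has a unique solution on $[0,T]$, with $|q|\lesssim\Lambda^2$. The corresponding coherent amplitudes are

$$
\beta_k(t)=-i\sqrt L\int_0^tu_k(s)j(s)\,ds . \tag{6}
$$

For an electronic operator $O$, define its fluctuation $F[O]=(O-\langle O\rangle_0)/\sqrt L$. We abbreviate

$$
K_\alpha(t)=\mathcal U^\dagger K_\alpha\mathcal U,\qquad F_\alpha(t)=F[K_\alpha(t)],\qquad F(t)=F[J(t)].
$$

Let $\Psi(t)$ be the exact state and $\mathcal D$ the displacement operator. Up to a phase, $\psi(t)=\mathcal U^\dagger(t)\mathcal D^\dagger[\beta(t)]\Psi(t)$ obeys $i\partial_t\psi=V\psi$, with

$$
V(t)=\sum_\alpha h_\alpha(\xi(t))F_\alpha(t)+w(\xi(t)), \tag{7}
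$$

$$
h_\alpha(x)=\sqrt L\Big[f_\alpha\big(t,q(t)+\tfrac{x}{\sqrt L}\big)-f_\alpha(t,q(t))\Big],\qquad
w(x)=\sqrt L\Big[\sum_\alpha\frac{\langle K_\alpha(t)\rangle_0}{L}h_\alpha(x)-j(t)x\Big].
$$

The term $-\sqrt L\,j\xi$ comes from the time derivative of the displacement, and it cancels the linear part of $w$. No approximation has been made so far.

### B. Linearized fluctuations

The approximation has two parts. We keep only $\xi F+\kappa\xi^2/2$ in Eq. (7), and we replace commutators of fluctuations by their expectation values. The electrons then enter through their current correlation, response, and diamagnetic coefficient:

$$
G(t,s)=\langle F(t)F(s)\rangle_0,\qquad \chi(t,s)=2\,\mathrm{Im}\,G(t,s),\qquad
\kappa(t)=\frac{\langle\mathcal U^\dagger\partial_q^2H_{el}\,\mathcal U\rangle_0}{L}. \tag{8}
$$

In the notation of Ref. [5], $G(t,s)=L^{-1}\sum_{m\ne i}j_{i,m}(t)j_{m,i}(s)$. The MSA uses the same transition currents, evaluated without $q$.

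For functions on $[0,T]$, write $(y,y')=\int_0^Ty\,y'\,dt$ and

$$
(\Pi y)(t)=\kappa(t)y(t)+\int_0^t\chi(t,s)y(s)\,ds,\qquad (Dy)(t)=\int_0^tD(t-s)y(s)\,ds .
$$

The kernel $G$ acts by integration over all of $[0,T]$. The linearized Heisenberg equations for the current fluctuation $I(t)$ and the field fluctuation $x(t)$ are

$$
I=F+\Pi x,\qquad x=\xi-DI,\qquad a_k^{\rm out}=a_k-i(u_k,I). \tag{9}
$$

The Volterra operator $\Pi D$ has a bounded kernel, so the Neumann series for $(1+\Pi D)^{-1}$ converges at every coupling. Define dressed mode functions $r_k$ by $(r_k,y)=(u_k,(1+\Pi D)^{-1}y)$ for all $y$. Then

$$
a_k^{\rm out}=\sum_l\big(\mu_{kl}a_l+\nu_{kl}a_l^\dagger\big)-i(r_k,F), \tag{10}
$$

with $\mu_{kl}=\delta_{kl}-i(r_k,\Pi u_l^*)$ and $\nu_{kl}=-i(r_k,\Pi u_l)$.

### C. The emitted state and its accuracy

The second moments of Eq. (10) are

$$
\begin{aligned}
\mathsf N_{kl}&=\langle a_k^{{\rm out}\dagger}a_l^{\rm out}\rangle_0=\sum_p\nu_{kp}^*\nu_{lp}+(r_k^*,Gr_l),\\
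\mathsf M_{kl}&=\langle a_k^{\rm out}a_l^{\rm out}\rangle_0=\sum_p\mu_{kp}\nu_{lp}-(r_k,Gr_l).
\end{aligned} \tag{11}
$$

Let $\rho_G$ be the Gaussian state with means $\beta_k\equiv\beta_k(T)$ and centered moments (11). Appendix D shows that this state exists.

**Theorem.** *Assume the gap condition and $\Lambda\le\Lambda_0$. Put*

$$
\varepsilon=\frac{\Lambda^3}{\sqrt L}=g_0^3L\Big(\sum_k\omega_k^{-1}\Big)^{3/2}.
$$

*Then, for every $L$ and every number of modes,*

$$
\|\rho-\rho_G\|_1\le C\varepsilon . \tag{12}
$$

*For every product $X$ of $n$ factors of the form $a_k-\beta_k$ or $a_k^\dagger-\beta_k^*$,*

$$
|\mathrm{Tr}\,X(\rho-\rho_G)|\le C_n\,\varepsilon . \tag{13}
$$

The proof has four steps. The gap splits each electronic fluctuation into a creation and an annihilation part (App. A). Moments of fluctuations stay bounded under the exact dynamics (App. B). Annihilation operators evolved with the linearized dynamics nearly annihilate the exact state (App. C). This last property forces the reduced state to be nearly Gaussian (App. D).

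## IV. Electronic system

The Fermi-Hubbard chain with the full Peierls coupling has

$$
H_{el}(t,q)=-t_0\sum_{x,\sigma}\Big(e^{ia[A_{cl}(t)+q]}c^\dagger_{x,\sigma}c_{x+1,\sigma}+{\rm H.c.}\Big)+U\sum_xn_{x\uparrow}n_{x\downarrow}. \tag{14}
$$

This is of the form (1) for any continuous pulse $A_{cl}$. So is its expansion to first order in $q$, which is the model of Ref. [5] and has $\kappa=0$. The gap condition holds in the following cases.

1. **Gapped and product states.** These include weakly interacting band insulators in any dimension [19], and product states such as the Néel state.

2. **The Hubbard chain at nonzero temperature.** Bergamaschi and Chen [20] consider open nearest-neighbor chains with bounded terms and local dimension a power of two. At every nonzero temperature, the purified Gibbs state is the unique ground state of a parent Hamiltonian with a length-independent gap. This Hamiltonian, introduced in Ref. [21], has exponentially decaying interactions. The Jordan-Wigner transformation turns the open Hubbard chain into such a chain with local dimension four and keeps the $K_\alpha$ local. The theorem therefore holds for every $U$ and every chemical potential.

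3. **Any system of fixed size.** Here one can take $H_*=1-|\phi\rangle\langle\phi|$. For the eight-site ground state of Ref. [5], this gives an error $O(g_0^3)$.

## V. Results and discussion

### A. Squeezing and photon statistics

Write $\mathsf N=\mathsf N_{kk}$ and $\mathsf M=\mathsf M_{kk}$. Equation (13) gives $\langle n_k\rangle=|\beta_k|^2+\mathsf N+O(\varepsilon+\varepsilon|\beta_k|)$ and

$$
\eta_k=-10\log_{10}\big(1+2\mathsf N-2|\mathsf M|\big)+O(\varepsilon). \tag{15}
$$

The argument of the logarithm stays away from zero because of the uncertainty relation and the boundedness of $\mathsf N$ and $\mathsf M$.

The numerator of $Q_k$ is a polynomial of degree two in $\beta_k$ and $\beta_k^*$. Its coefficients involve the moments in Eq. (13) up to fourth order. For $|\beta_k|\ge1$ and small $\varepsilon$, it follows that

$$
Q_k=\frac{2|\beta_k|^2\mathsf N+2\,\mathrm{Re}(\beta_k^{*2}\mathsf M)+\mathsf N^2+|\mathsf M|^2}{|\beta_k|^2+\mathsf N}+O(\varepsilon). \tag{16}
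$$

For a bright harmonic, this reduces to $2\mathsf N+2\,\mathrm{Re}(e^{-2i\arg\beta_k}\mathsf M)$. Thus $Q_k$ need not vanish in a macroscopic medium, although $g^{(2)}(0)=1+Q_k/\langle n_k\rangle$ tends to one.

### B. Relation to the MSA and perturbation theory

By Duhamel's formula and App. A, the field $q$ changes $J(t)$ by $\Lambda^2$ times an extensive operator. At small $\Lambda$, Eq. (11) therefore becomes

$$
\mathsf N=(u_k^*,Gu_k)+O(\Lambda^4),\qquad \mathsf M=-(u_k,Gu_k)-i(u_k,\Pi u_k)+O(\Lambda^4), \tag{17}
$$

where $G$ and $\Pi$ may be evaluated at $q=0$.

At this order the MSA has $\mathsf N=0$ and $\mathsf M=-(u_k,Gu_k)$. It omits the incoherent emission and the response term, which are of the same order as the term it keeps. Lowest-order corrections of both kinds appear in Refs. [6,7]. Equation (11) resums them to all orders in $\Lambda$.

Equation (17) also quantifies the decoupling of modes, which Ref. [5] could not test. Applying the theorem to both the full and the single-mode problem shows that decoupling changes the single-mode variances by $O(\Lambda^4+\varepsilon)$. At finite $\Lambda$, each $r_k$ depends on all the modes through $D$.

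Self-consistency matters at still smaller coupling. One iteration of Eq. (5) shifts $\beta_k$ by $i\sqrt L\,(u_k,\Pi Dj)$, which scales as $L\varepsilon$. Unless this term vanishes, a state centered on the usual semiclassical amplitudes has a displacement error $L$ times larger than the scale of the bound (12).

### C. Optimality

Take one mode with $\omega T\notin2\pi\mathbb Z$, and let $H_{el}=qK$ with $K=\sum_xn_{x\uparrow}$. Put each site in the state $\sqrt{1-p}\,|\!\downarrow\rangle+\sqrt p\,|\!\uparrow\rangle$, with $p\ne0,\frac12,1$. The gap condition holds.

The exact $\rho$ is a binomial mixture of coherent states with amplitudes $-ibK/\sqrt L$. Here $b=\int_0^Tu\,dt$, so $|b|\propto\Lambda$. For $X=ae^{-i\theta}+a^\dagger e^{i\theta}$ and $\theta=\arg(-ib)$,

$$
\mathrm{Tr}\,\rho\,e^{iyX}=e^{-y^2/2}\big(1-p+p\,e^{2iy|b|/\sqrt L}\big)^L .
$$

When $\Lambda/\sqrt L$ is small, the modulus is bounded below at $y=1,2$, and the phase $\vartheta(y)$ satisfies

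$$
\vartheta(2)-2\vartheta(1)=-8p(1-p)(1-2p)\frac{|b|^3}{\sqrt L}+O\big(|b|^5L^{-3/2}\big).
$$

For any Gaussian state the phase is linear in $y$, so this combination vanishes modulo $2\pi$. Characteristic functions differ by at most the trace-norm distance. Hence *every* Gaussian state is at distance at least $c\Lambda^3/\sqrt L$ from $\rho$, with $c>0$. Neither exponent in Eq. (12) can be improved for the class of models considered.

In this example the MSA predicts a minimal variance $1-2p(1-p)|b|^2<1$ at leading order. The exact state is a classical mixture and has no squeezing, in agreement with Eq. (15).

### D. Limitations

The constants grow with $T$, and we have not evaluated them numerically. The theorem fixes the scaling of the error, but it does not certify a particular experiment.

The uniform Hubbard chain at exactly zero temperature has gapless spin excitations as $L\to\infty$. We have not proved Eq. (12) uniformly in $L$ for that state. A conditional result remains. If the fourth moments of the semiclassical fluctuation operators are bounded in $L$, Eq. (11) still holds with error $O(\Lambda^2/\sqrt L)$; see the end of App. C.

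## VI. Conclusion and outlook

We have obtained the multimode state of light emitted by a strongly driven, interacting lattice at finite collective coupling. It is Gaussian up to an error of order $g_0^3L$, and this rate is optimal. Its construction requires only the self-consistent semiclassical dynamics and its two-time current correlation.

At fixed density and pulse duration, the Gaussian squeezing and intermode correlations are described at order one, while the distance from a Gaussian state vanishes as $L^{-1/2}$. Under the present assumptions, an appreciable non-Gaussian state therefore requires a small medium or subsequent conditioning. Gapless initial states, pulse durations that grow with $L$, and nonclassical driving fields remain open.

## Appendix A: Electronic fluctuation operators

We call a family of electronic operators *extensive* if each member can be written as $O=\sum_x\sum_{\ell\ge0}O_{x,\ell}$, where $O_{x,\ell}$ is supported within distance $\ell$ of site $x$ and

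$$
\|O_{x,\ell}\|\le c_n(1+\ell)^{-n}\quad\text{for every }n .
$$

The constants $c_n$ are common to the family and independent of $L$. Exponential decay means a bound $ce^{-c'\ell}$ instead. We use two standard facts.

**(E1)** Extensive operators satisfy $\|O\|\lesssim L$. Their commutators are extensive, because only overlapping terms contribute.

**(E2)** Time evolution under exponentially decaying interactions preserves extensivity, and each $c_n$ grows at most polynomially in $|t|$.

Fact (E2) follows from the Lieb-Robinson bound for spins and fermions [22]. That bound approximates the evolved $O_{x,\ell}$ by an operator supported within distance $\ell'\ge\ell$ of $x$, with error

$$
\lesssim\|O_{x,\ell}\|(1+\ell)^d\min\{1,e^{v|t|-c''(\ell'-\ell)}\}
$$

for some $v,c''>0$. Telescoping in $\ell'$ gives the claim. In particular, $K_\alpha(t)$ and $J(t)$ are extensive for $0\le t\le T$.

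**Lemma 1.** *For extensive $O$ there are extensive $O^\pm$ with $O=O^++O^-$ such that $F[O^-]\phi=0$ and $F[O^+]^\dagger\phi=0$. If $O$ is Hermitian, then $O^+=(O^-)^\dagger$.*

*Proof.* Choose a smooth real odd function $g$ with $g(E)=\mathrm{sgn}(E)/E^2$ for $|E|\ge\Delta$. The function and all its derivatives are integrable. Hence $g(E)=\int\hat g(t)e^{iEt}dt$, where $\hat g$ is bounded and decays faster than any power. By (E1) and (E2),

$$
\tilde O=\int\hat g(t)\,e^{iH_*t}[H_*,[H_*,O]]\,e^{-iH_*t}\,dt
$$

is extensive. In an eigenbasis of $H_*$, its elements are $E^2g(E)O_{mn}$ with $E=E_m-E_n$. The gap gives

$$
\tilde O|\phi\rangle=(O-\langle O\rangle_0)|\phi\rangle,\qquad \langle\phi|\tilde O=-\langle\phi|(O-\langle O\rangle_0).
$$

If $O$ is Hermitian, $\tilde O$ is anti-Hermitian. Take $O^\pm=(O\pm\tilde O)/2$. ∎

## Appendix B: Moments under the exact dynamics

Let $U(t,s)$ be the propagator of $V$. At fixed $L$ and $k_{\max}$, the Hamiltonian is a smooth function of $\xi$ with bounded derivatives. The propagator therefore preserves the vectors with finite moments of all orders [23], and we work with such vectors.

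Fix an extensive family $\mathcal P$ that is closed under adjoints and contains all $K_\alpha(t)$. Call an operator *elementary* if it is either $F[O]$ with $O\in\mathcal P$, or $\sum_k(\zeta_ka_k+\zeta_k'a_k^\dagger)$ with $\|\zeta\|,\|\zeta'\|\le1$. In particular, $\xi(t)/\Lambda$ is elementary. Define

$$
\|\varphi\|_{(n)}=\sup\big\{\|Y_1\cdots Y_m\varphi\|:\ 0\le m\le n,\ Y_i\text{ elementary}\big\}.
$$

Call an operator $\mathcal B$ a *multiplier* if it is uniformly bounded in norm, and so are its nested commutators with any fixed number of elementary operators. Sums, products, and adjoints of multipliers are multipliers. There are two basic examples:

- $O/L$ for extensive $O$, by (E1);
- $m(\xi(t))$, where the function $m$ and all its derivatives are bounded.

The commutator of two elementary operators is thus a multiplier. For elementary $Y$ we have $\|Y\varphi\|_{(n)}\le\|\varphi\|_{(n+1)}$. Commuting $\mathcal B$ to the left gives $\|\mathcal B\varphi\|_{(n)}\lesssim\|\varphi\|_{(n)}$.

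Write $f_\alpha'=\partial_qf_\alpha(t,q(t))$, so that $F=\sum_\alpha f'_\alpha F_\alpha$. Taylor's formula with integral remainder gives

$$
h_\alpha=xm,\qquad h_\alpha'=m,\qquad w=x^2m,\qquad w'=xm, \tag{B1}
$$

$$
h_\alpha'-f_\alpha'=\frac{xm}{\sqrt L},\qquad h_\alpha-f_\alpha'x=\frac{x^2m}{\sqrt L},\qquad w'-\kappa x=\frac{x^2m}{\sqrt L}. \tag{B2}
$$

Each occurrence of $m$ denotes a possibly different function of $x$ that is uniformly bounded together with all its derivatives. For $Z$ linear in the $a_k$ and $a_k^\dagger$, and for extensive $O$, the exact commutators are

$$
i[V,Z]=i[\xi,Z]\Big(\sum_\alpha h_\alpha'(\xi)F_\alpha+w'(\xi)\Big),\qquad
i[V,F[O]]=\sum_\alpha h_\alpha(\xi)\frac{i[K_\alpha(t),O]}{L}. \tag{B3}
$$

**Lemma 2.** *For each $n$ and all $s,t\in[0,T]$,*

$$
\|U(t,s)\varphi\|_{(n)}\lesssim\|\varphi\|_{(n)},\qquad
\|(U(t,s)-1)\varphi\|_{(n)}\lesssim\Lambda\|\varphi\|_{(n+2)},\qquad
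\|\psi_0\|_{(n)}\lesssim1 .
$$

*Proof.* Let $Y$ be elementary. By Eqs. (B1) and (B3), $[V,Y]$ is a finite sum of terms, each a multiplier times one elementary operator. For a product $W$ of at most $n$ elementary operators, the Leibniz rule then gives $\|[V,W]\varphi\|\lesssim\|\varphi\|_{(n)}$. Insert this into

$$
WU(t,s)\varphi=U(t,s)W\varphi+i\int_s^tU(t,\tau)[V(\tau),W]U(\tau,s)\varphi\,d\tau .
$$

Taking the supremum over $W$ and applying Grönwall's inequality proves the first bound.

Equations (7) and (B1) give $\|V\varphi\|_{(n)}\lesssim\Lambda\|\varphi\|_{(n+2)}$. Integrating the Schrödinger equation proves the second bound.

For the third, consider $\langle Y_n^\dagger\cdots Y_1^\dagger Y_1\cdots Y_n\rangle_0$. Split the last factor into a part that annihilates $\psi_0$ and a part whose adjoint does. For an electronic factor, use Lemma 1. The first part drops out. Commute the second all the way to the left, where it also gives zero.

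This produces $2n-1$ terms, each containing $2n-2$ elementary operators and one multiplier. By the Cauchy-Schwarz inequality, each is $O(\|\psi_0\|_{(n-1)}^2)$. Induction on $n$ completes the proof. ∎

## Appendix C: Error of the linearization

Consider observables $Y=Z+F[O]$, where $Z$ is linear in the $a_k$ and $a_k^\dagger$. Define

$$
[\![Y,Y']\!]=i\langle[Y,Y']\rangle_0,\qquad
\mathcal L_tY=[\![\xi(t),Y]\!]\big(F(t)+\kappa(t)\xi(t)\big)+[\![F(t),Y]\!]\,\xi(t).
$$

We say that $Y$ has *size* $\gamma$ if $\sup_t|[\![\xi(t),Z]\!]|\lesssim\gamma$ and $O/\gamma$ is extensive. The linear flow

$$
\dot Y(t)=-\mathcal L_tY(t) \tag{C1}
$$

commutes with taking adjoints and has three further properties.

**(i) It conserves the bracket.** The expression

$$
[\![\mathcal L_tY,Y']\!]=[\![\xi,Y]\!][\![F,Y']\!]+[\![F,Y]\!][\![\xi,Y']\!]+\kappa[\![\xi,Y]\!][\![\xi,Y']\!]
$$

is symmetric in $Y$ and $Y'$. Since the bracket is antisymmetric, the time derivative of $[\![Y(t),Y'(t)]\!]$ vanishes.

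**(ii) It preserves size.** Suppose $Y(t_1)$ has size $\gamma$. The brackets among the $\xi(\tau)$ and $F(\tau)$ are bounded by Eq. (3) and (E1). Grönwall's inequality then bounds $\sup_\tau(|[\![\xi(\tau),Y(t)]\!]|+|[\![F(\tau),Y(t)]\!]|)$ by $O(\gamma)$. Consequently,

$$
Y(t)=Y(t_1)+\int_{t_1}^t\big[c_1(s)F(s)+c_2(s)\xi(s)\big]ds,\qquad |c_1|,|c_2|\lesssim\gamma . \tag{C2}
$$

**(iii) It reproduces Eq. (9).** Let $S_t$ map $Y(t)$ to $Y(0)$, so that $\dot S_t=S_t\mathcal L_t$. Put $x(t)=S_t\xi(t)$ and $I(t)=S_t[F(t)+\kappa(t)\xi(t)]$. Then

$$
S_tY=Y+\int_0^t\big([\![\xi(s),Y]\!]\,I(s)+[\![F(s),Y]\!]\,x(s)\big)ds .
$$

The required brackets are

$$
[\![\xi(s),\xi(t)]\!]=-D(t-s),\qquad[\![F(s),F(t)]\!]=\chi(t,s),\qquad[\![\xi(s),a_k]\!]=-iu_k(s).
$$

Inserting them gives Eq. (9), with $a_k^{\rm out}=S_Ta_k$. We write $Z^{\rm out}=S_TZ$ in general.

**Lemma 3.** *Let $B(t)$ solve Eq. (C1), have size $\gamma$, and satisfy $B(0)\psi_0=0$. Put $e=B(T)\psi(T)$. Let $X$ be a photonic operator that either has $\|X\|\le1$ or is a product of a fixed number of elementary operators. Then*

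$$
|\langle\psi(T)|X|e\rangle|\lesssim\gamma\Lambda^2/\sqrt L .
$$

*Proof.* Write $B(t)=Z+F[O]$ and $O_\alpha=i[K_\alpha(t),O]$. By Eq. (B3), the remainder $\mathcal R(t)=i[V(t),B(t)]-\mathcal L_tB(t)$ is

$$
\begin{aligned}
\mathcal R={}&[\![\xi,Z]\!]\Big\{\sum_\alpha\big(h_\alpha'(\xi)-f_\alpha'\big)F_\alpha+w'(\xi)-\kappa\xi\Big\}\\
&+\sum_\alpha\Big\{\big(h_\alpha(\xi)-f_\alpha'\xi\big)\frac{\langle O_\alpha\rangle_0}{L}+\frac{h_\alpha(\xi)F[O_\alpha]}{\sqrt L}\Big\}.
\end{aligned}
$$

Include the extensive operators $O_\alpha/\gamma$ and their adjoints in $\mathcal P$. By Eqs. (B1) and (B2), $\mathcal R$ is $\gamma/\sqrt L$ times a finite sum of terms of two types:

$$
m(\xi)\,\xi\,F[O']\quad(O'\in\mathcal P),\qquad\text{and}\qquad m(\xi)\,\xi^2 . \tag{C3}
$$

Hence $\|\mathcal R\varphi\|_{(n)}\lesssim\gamma\Lambda L^{-1/2}\|\varphi\|_{(n+2)}$. Differentiating $U(T,t)B(t)\psi(t)$ gives

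$$
B(T)\psi(T)-U(T,0)B(0)\psi_0=\int_0^TU(T,t)\mathcal R(t)\psi(t)\,dt . \tag{C4}
$$

The left side equals $e$. Split the right side as $e_1+e_2$, where

$$
e_1=\int_0^T\mathcal R\psi_0\,dt,\qquad
e_2=\int_0^T\Big[(U(T,t)-1)\mathcal R\psi(t)+\mathcal R(\psi(t)-\psi_0)\Big]dt .
$$

Lemma 2 gives $\|e_1\|\lesssim\gamma\Lambda/\sqrt L$ and $\|e_2\|\lesssim\gamma\Lambda^2/\sqrt L$.

Let $P_0=|\phi\rangle\langle\phi|\otimes1$. Terms of the first type in (C3) do not contribute to $P_0e_1$, because $\langle F[O']\rangle_0=0$. Terms of the second type carry a factor $\Lambda^2$. Thus $\|P_0e_1\|\lesssim\gamma\Lambda^2/\sqrt L$.

Since $X^\dagger\psi_0$ lies in the range of $P_0$,

$$
|\langle\psi(T)|X|e\rangle|\le\|X^\dagger\psi(T)\|\,\|e_2\|+\|X^\dagger(\psi(T)-\psi_0)\|\,\|e_1\|+\|X^\dagger\psi_0\|\,\|P_0e_1\| .
$$

By Lemma 2, the three norms involving $X^\dagger$ are $O(1)$, $O(\Lambda)$, and $O(1)$. This proves the claim. ∎

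Equation (C4) and the first bound of Lemma 2 do not use the gap. Applying them to the solution of Eq. (C1) that ends at an elementary photonic $Z$ gives

$$
\|Z\psi(T)-U(T,0)Z^{\rm out}\psi_0\|\lesssim\Lambda^2L^{-1/2}\|\psi_0\|_{(2)} .
$$

This is the conditional result stated in Sec. V D.

## Appendix D: Proof of the theorem

Let $\rho'$ be the photonic reduced state of $\psi(T)$, so that $\rho=\mathcal D[\beta]\rho'\mathcal D^\dagger[\beta]$. In this appendix, $\langle\cdot\rangle$ refers to $\psi(T)$.

Let $R_i$ be canonical quadratures obtained from any orthonormal basis of modes, with $[R_i,R_j]=i\Omega_{ij}$ and $\Omega^2=-1$. Define

$$
\Gamma_{ij}=\tfrac12\langle\{R_i^{\rm out},R_j^{\rm out}\}\rangle_0,\qquad \partial_jX=i\sum_l\Omega_{jl}[R_l,X],
$$

so that $\partial_jR_l=\delta_{jl}$.

By property (i), $\Gamma+i\Omega/2$ is the Gram matrix of the vectors $R_i^{\rm out}\psi_0$. It is therefore positive semidefinite, and $\Gamma$ is the covariance matrix of a centered Gaussian state $\sigma$. By property (iii), $\rho_G=\mathcal D[\beta]\sigma\mathcal D^\dagger[\beta]$. Equation (C2) and Lemma 2 give $\|\Gamma\|\lesssim1$.

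### 1. An approximate Gaussian identity

Write $R_i=\sum_k(\zeta_k^*a_k+\zeta_ka_k^\dagger)/\sqrt2$ with $\|\zeta\|=1$, and put

$$
\gamma_i=\sup_t\Big|\sum_k\zeta_k^*u_k(t)\Big|\le\Lambda .
$$

By Eq. (C2), $R_i^{\rm out}=R_i+\int c_2\xi\,ds+F[O]$, where $O=\int c_1J\,ds$ and $c_1,c_2$ are real and $O(\gamma_i)$.

Let $B(0)$ be the sum of $F[O^-]$ and the annihilation part of the photonic terms. Then $B(0)$ has size $\gamma_i$, annihilates $\psi_0$, and satisfies $R_i^{\rm out}=B(0)+B(0)^\dagger$.

Evolve $B(0)$ with Eq. (C1). Since $B(T)+B(T)^\dagger=R_i$, we can write

$$
B(T)=\tfrac12R_i+i(\tilde Z+\tilde F),
$$

with a Hermitian photonic part $\tilde Z$ and a Hermitian electronic part $\tilde F$. Every photonic $X$ commutes with $\tilde F$, so

$$
\tfrac12\langle\{X,R_i\}\rangle-i\langle[\tilde Z,X]\rangle=\langle\psi(T)|X|e\rangle+\langle e|X|\psi(T)\rangle .
$$

To identify $\tilde Z$, use $B(0)\psi_0=0$ and then property (i):

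$$
\Gamma_{ij}=\tfrac12\langle[R_j^{\rm out},B(0)^\dagger-B(0)]\rangle_0=\tfrac12\langle[R_j,B(T)^\dagger-B(T)]\rangle_0=i[\tilde Z,R_j].
$$

Since $\tilde Z$ is linear, this implies $i[\tilde Z,X]=\sum_j\Gamma_{ij}\partial_jX$. Lemma 3 now gives

$$
\Big|\tfrac12\langle\{X,R_i\}\rangle-\sum_j\Gamma_{ij}\langle\partial_jX\rangle\Big|\lesssim\frac{\gamma_i\Lambda^2}{\sqrt L}. \tag{D1}
$$

Let $X$ be a product of quadratures, and use $XR_i=\frac12\{X,R_i\}+\frac12[X,R_i]$. Equation (D1) then states that the moments of $\rho'$ obey Wick's recursion for $\sigma$ up to $O(\varepsilon)$. Induction on the number of factors proves Eq. (13).

Taking instead the supremum over $\|X\|\le1$ in Eq. (D1) gives

$$
\|E_i\|_1\lesssim\frac{\gamma_i\Lambda^2}{\sqrt L},\qquad E_i=\tfrac12\{R_i,\rho'\}+\sum_j\Gamma_{ij}\partial_j\rho' . \tag{D2}
$$

The same expression vanishes when $\rho'$ is replaced by $\sigma$, as its Gaussian Wigner function shows.

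### 2. From the identity to the trace norm

On two copies of the field, let $\Theta=\sum_{ij}\Omega_{ij}R_i\otimes R_j$. This operator generates a beam splitter between the copies. For $\tau=\rho'\otimes\sigma$,

$$
i[\Theta,\tau]=\sum_i\Big(\tfrac12\{R_i,\rho'\}\otimes\partial_i\sigma-\partial_i\rho'\otimes\tfrac12\{R_i,\sigma\}\Big)=\sum_iE_i\otimes\partial_i\sigma .
$$

The terms containing $\Gamma$ cancel in the last step because $\Gamma$ is symmetric.

A rotation by $\pi/2$ exchanges the copies up to parity, and $\sigma$ is parity invariant. The first marginal of $e^{i\pi\Theta/2}\tau e^{-i\pi\Theta/2}$ is therefore $\sigma$, whereas that of $\tau$ is $\rho'$. Integrating over the angle and using $\|\partial_i\sigma\|_1\le2\|\Gamma\|^{1/2}$, we obtain

$$
\|\rho'-\sigma\|_1\le\frac\pi2\|[\Theta,\tau]\|_1\le\pi\|\Gamma\|^{1/2}\sum_i\|E_i\|_1\lesssim\frac{\Lambda^2}{\sqrt L}\sum_i\gamma_i . \tag{D3}
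$$

### 3. Independence of the number of modes

Expand the vector of mode functions as

$$
u(t)=\sum_{n\ge0}\frac{(it)^n}{n!}v_n,\qquad (v_n)_k=|u_k|\,\omega_k^n,\qquad\|v_n\|\le\Lambda\omega_{\max}^n .
$$

Choose the orthonormal mode basis $\zeta^{(0)},\zeta^{(1)},\dots$ so that $\zeta^{(l)}$ is orthogonal to $v_0,\dots,v_{l-1}$. Both quadratures of the $l$th basis mode then have

$$
\gamma_i\le\Lambda\sum_{n\ge l}\frac{(\omega_{\max}T)^n}{n!}.
$$

Summing over $l$ gives

$$
\sum_i\gamma_i\le2\Lambda(1+\omega_{\max}T)\,e^{\omega_{\max}T}.
$$

Inserting this into Eq. (D3) proves Eq. (12). ∎
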